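\documentclass[12pt,a4paper]{scrartcl}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rew}{\mathcal{R}}
\newcommand{\Dur}{\mathcal{M}}
\DeclareMathOperator{\spt}{spt}

\title{A short proof of the verification theorem for time consistent stopping with expectation constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
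Christensen, Klein and Schultz proved a verification theorem for (weak) equilibria in the problem of stopping a one-dimensional diffusion under a bound on the expected stopping time. We give a short proof of their theorem. Wherever the choice matters, the constraint forces a deviation to stop at least as fast as the candidate. The reward function of the candidate is therefore a supersolution of the linear equation that belongs to the deviation, and the It\^o--Tanaka formula completes the proof. No limit has to be computed. The argument also shows that the equilibrium inequality holds exactly for all small perturbations, and that one hypothesis can be weakened to the known necessary condition.
\end{abstract}

\begin{center}\footnotesize
\begin{tabular}{l@{ : }p{9cm}}
{\itshape 2020 MSC} & 60G40, 60J60, 91A25.\\
{\itshape Keywords} & Expectation constraint, randomized stopping, weak and strong equilibrium, verification theorem.
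\end{tabular}
\end{center}

\section{Introduction}

Let $X$ be a one-dimensional diffusion with generator $\A$, let $g\ge0$ be a payoff function and let $r,T\ge0$. Maximizing $\Ex_x[e^{-r\tau}g(X_\tau)]$ over stopping times with $\Ex_x[\tau]\le T$ is a time-inconsistent problem: an agent who reconsiders later, and grants herself the budget $T$ again, may abandon her plan. Christensen, Klein and Schultz \cite{CKS} therefore look for equilibria. Their strategies stop when $X$ leaves an open set $D$, and before that at a rate $\psi(X_t)$. Such a strategy is an equilibrium if no deviation that respects the constraint, and lasts until $X$ has moved by $h$, gains to first order as $h\searrow0$. Their main result \cite[Theorem 3.5]{CKS} gives four conditions that are sufficient for this.

The proof in \cite{CKS} analyzes the first order effect of a deviation separately in the interior of the stopping region, in $D$ and on $\partial D$. It rests on four auxiliary results (Lemmas 3.4, A.1, A.2 and A.4 there). These draw in turn on moment asymptotics for exit times from small intervals, a Gaussian bound for transition densities, the short-time limit of $\PR_x(X_t>x)$ and the continuity of exit functionals.

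The proof given here needs none of these. Let $J$ be the reward function of the candidate, and let $\tilde\psi$ be the rate of a deviation at $x$. We show that
\begin{equation}\label{chain}
(\A-r)J\;\le\;\psi\,(J-g)\;\le\;\tilde\psi\,(J-g)\qquad\text{almost everywhere near }x.
\end{equation}
The first inequality concerns the candidate alone, and the second is forced by the constraint. Given \eqref{chain}, the It\^o--Tanaka formula with killing rate $\tilde\psi$ shows that the deviation earns at most $J(x)$. This holds for each small $h$, and the same computation covers all three regions.

\subsection{Structure of the paper}
Section \ref{sec:model} recalls the model. Section \ref{sec:main} contains two lemmas, the Verification Theorem \ref{veri} with its proof, and an extension. The textbook facts that we use are stated in the appendix. No result of \cite{CKS} enters the proof. Numbered references to \cite{CKS} follow its arXiv version.

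\subsection{Literature}
Stopping under an expectation constraint goes back to Kennedy \cite{Kennedy}; see \cite{AKK} for a dynamic programming approach with precommitment. The equilibrium problem is due to \cite{CKS} and is also the subject of Chapter 4 of the thesis \cite{Schultz}. Its strategies and perturbations are modeled on those of Christensen and Lindensj\"o \cite{CL}, see also \cite{BCL}.

Equilibria for which the inequality holds before passing to the limit are called \emph{strong}. The notion was introduced by Huang and Zhou \cite{HZ}, and its form for the perturbations used here is described in \cite[Section 2.1]{CL}. Bayraktar, Wang and Zhou \cite{BWZ} compare weak and strong equilibria for diffusions under non-exponential discounting, where the two notions can differ.

The ingredients of our proof are known. That an admissible deviation cannot lower the stopping rate is an observation from Case 2 of the proof in \cite{CKS}. It is obtained there by a pathwise decomposition, which we replace by the monotonicity of an integral. Local time is used at boundary points in \cite{CKS} and \cite{BWZ}. Lemma \ref{super} is the classical verification argument for differences of convex functions, for which see Lamberton and Zervos \cite{LZ}, written for stopping at a rate as in Krylov's method of randomized stopping \cite{Krylov,GS}. Lemma \ref{ode} is a Feynman--Kac formula; \cite[Lemma 3.4]{CKS} gives a pointwise version under the assumption that $J$ is $C^2$. What this note adds is the reduction of the whole theorem to \eqref{chain}, which makes the asymptotic analysis unnecessary.

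\section{Model and problem formulation}\label{sec:model}

The setting is that of \cite[Section 2]{CKS}. The process $X$ lives on an open interval $I=(\alpha,\beta)$ and is the strong solution of
\[
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,
\]
where $\mu$ and $\sigma>0$ are Lipschitz continuous. Put $\A f=\mu f'+\frac12\sigma^2f''$. We fix $r,T\in[0,\infty)$ and a Borel function $g\colon I\to[0,\infty)$. Complements, closures and boundaries are taken in $I$, and ``a.e.'' refers to Lebesgue measure. For open $D\subset I$ and $h\ge0$ let
\[
\tau^D=\inf\{t\ge0: X_t\notin D\},\qquad \tau_h=\inf\{t\ge0:|X_t-X_0|\ge h\}.
\]
A \emph{rate} is a c\`adl\`ag function $\psi\colon I\to[0,\infty)$ with finitely many discontinuities. In particular, rates are locally bounded. We write $\Psi_t=\int_0^t\psi(X_s)\,ds$, and likewise $\tilde\Psi$ and $\Phi$ for rates $\tilde\psi$ and $\varphi$. Let $U$ be a standard exponential random variable independent of $X$.

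\begin{definition}[randomized Markovian time]
The set $\mathcal S$ consists of the times
\[
\tau^{D,\Psi}=\tau^D\wedge\inf\{t\ge0:\Psi_t\ge U\},
\]
where $D\subset I$ is open and $\psi$ is a rate that vanishes outside $\overline D$. We write $\tau\in\mathcal S(T)$ if moreover $\Ex_x[\tau]\le T$ for every $x\in I$.
\end{definition}

\begin{definition}[local perturbation]
For $\tau^*,\tau\in\mathcal S$ and $h\ge0$, the time $\tau^*\diamond\tau(h)$ equals $\tau$ on $\{\tau\le\tau_h\}$. On $\{\tau>\tau_h\}$ the rule $\tau^*$ is started afresh at time $\tau_h$: given the past, the subsequent path and the remaining time have the law of $(X,\tau^*)$ under $\PR_{X_{\tau_h}}$.
\end{definition}

In \cite{CKS} the restart is written with a shift operator and evaluated in the way just described, see formula (A.2) there. The reward of an almost surely finite time $\tau$ is $J_\tau(x)=\Ex_x[e^{-r\tau}g(X_\tau)]$.

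\begin{definition}[equilibrium]\label{equil}
Let $\tau^*\in\mathcal S(T)$. Call $\tau\in\mathcal S$ an \emph{admissible deviation at $x$} if there are $h_0>0$ and a neighborhood $V$ of $x$ such that
\begin{equation}\label{adm}
\Ex_y[\tau^*\diamond\tau(h)]\le T\qquad\text{for all }y\in V,\ h\in[0,h_0).
\end{equation}
The time $\tau^*$ is an \emph{equilibrium} if, for every $x\in I$ and every admissible deviation $\tau$ at $x$,
\[
\liminf_{h\searrow0}\frac{J_{\tau^*}(x)-J_{\tau^*\diamond\tau(h)}(x)}{\Ex_x[\tau_h]}\ge0.
\]
\end{definition}

From now on $\tau^*=\tau^{D,\Psi}$ is the candidate. We abbreviate its reward function and its expected time function (denoted by $e_{D,\Psi}$ in \cite{CKS}) as
\[
J(x)=J_{\tau^*}(x),\qquad m(x)=\Ex_x[\tau^*].
\]
On $D^c$ we have $\tau^*=0$, hence $J=g$ and $m=0$.

It is convenient to integrate out the randomization. For a compact interval $B=[a,b]\subset I$ let $\zeta=\tau^{(a,b)}$, which has finite mean by (F1). For a rate $\varphi$ and $y\in B$ put
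\begin{align*}
\Rew_B^\varphi f(y)&=\Ex_y\Big[\int_0^\zeta e^{-rt-\Phi_t}(\varphi g)(X_t)\,dt+e^{-r\zeta-\Phi_\zeta}f(X_\zeta)\Big],\\
\Dur_B^\varphi f(y)&=\Ex_y\Big[\int_0^\zeta e^{-\Phi_t}\,dt+e^{-\Phi_\zeta}f(X_\zeta)\Big].
\end{align*}
Both depend on $f$ only through $f(a)$ and $f(b)$. Given the path of $X$, a clock with rate $\varphi$ has survival function $e^{-\Phi_t}$ and density $\varphi(X_t)e^{-\Phi_t}$. So these are the reward and the mean duration of stopping at rate $\varphi$ until $\zeta$, with continuation value $f$.

Let $\tau^*\in\mathcal S(T)$. The strong Markov property at $\zeta$ and the lack of memory of $U$ give
\begin{equation}\label{self}
J=\Rew_B^\psi J\quad\text{and}\quad m=\Dur_B^\psi m\quad\text{on }B,\qquad\text{if }B\subset D.
\end{equation}
If $\tau=\tau^{\tilde D,\tilde\Psi}$ and $B=[y-h,y+h]\subset\tilde D$, then $\tau_h=\zeta<\tau^{\tilde D}$ under $\PR_y$. The definition of the perturbation therefore gives
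\begin{equation}\label{dev}
J_{\tau^*\diamond\tau(h)}(y)=\Rew_B^{\tilde\psi}J(y)\quad\text{and}\quad \Ex_y[\tau^*\diamond\tau(h)]=\Dur_B^{\tilde\psi}m(y).
\end{equation}

\section{Equilibrium randomized Markovian times}\label{sec:main}

\subsection{Properties of the reward function}

The first lemma says that a supersolution dominates the reward.

\begin{lemma}\label{super}
Let $B=[a,b]\subset I$, $c\in(a,b)$, and let $\varphi$ be a rate. Let $f\colon B\to\R$ be continuous, with a Lipschitz continuous derivative on each of $(a,c)$ and $(c,b)$. If
\begin{equation}\label{hyp}
f'(c+)\le f'(c-)\qquad\text{and}\qquad(\A-r)f\le\varphi\,(f-g)\quad\text{a.e.\ on }B,
\end{equation}
then $\Rew_B^\varphi f\le f$ on $B$. If both relations in \eqref{hyp} are equalities, then $\Rew_B^\varphi f=f$.
\end{lemma}

\begin{proof}
Extend $f$ to $\R$ by its tangents at $a$ and $b$. Its second distributional derivative is the finite signed measure $f''(z)\,dz+\kappa\delta_c$, where $\kappa=f'(c+)-f'(c-)$. Put $Y_t=e^{-rt-\Phi_t}$. By (F2) and the product rule, under $\PR_y$,
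\begin{align*}
Y_\zeta f(X_\zeta)+\int_0^\zeta Y_t\,(\varphi g)(X_t)\,dt
={}&f(y)+\int_0^\zeta Y_t\,\big[(\A-r)f-\varphi\,(f-g)\big](X_t)\,dt\\
&+\frac\kappa2\int_0^\zeta Y_t\,dL_t^c+\int_0^\zeta Y_t\,(\sigma f'_-)(X_t)\,dW_t.
\end{align*}
As $X$ spends no time in null sets, the $dt$-term and the local time term on the right are nonpositive by \eqref{hyp}. Both vanish in the case of equality. The stochastic integral has mean zero, because its integrand is bounded and $\Ex_y[\zeta]<\infty$. Now take expectations.
\end{proof}

The case of equality identifies $J$ inside $D$.

\begin{lemma}\label{ode}
Let $\tau^*\in\mathcal S(T)$, and let $J$ and $g$ be bounded on $B=[a,b]\subset D$. Then $J$ has a Lipschitz continuous derivative on $B$, and $(\A-r)J=\psi\,(J-g)$ a.e.\ on $B$.
\end{lemma}

\begin{proof}
After division by $\sigma^2/2$, the linear equation $(\A-r)u=\psi\,(u-g)$ has bounded coefficients on $B$. By (F3), for each $s\in\R$ it has a unique solution $u_s$ with Lipschitz continuous derivative, $u_s(a)=J(a)$ and $u_s'(a)=s$. Lemma \ref{super} gives $u_s=\Rew_B^\psi u_s$, so $u_s$ is determined by $u_s(b)$. The affine map $s\mapsto u_s(b)$ is thus injective, hence onto $\R$. Choose $s$ with $u_s(b)=J(b)$. Then $u_s=\Rew_B^\psi u_s=\Rew_B^\psi J=J$ by \eqref{self}.
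\end{proof}

\subsection{Verification Theorem}

We first recall the regularity assumptions of \cite[Definition 3.3]{CKS}.

\begin{definition}
An open set $D\subset I$ is \emph{regular} if for each $x\in\partial D$ there is $\varepsilon>0$ such that one of the intervals $(x-\varepsilon,x)$ and $(x,x+\varepsilon)$ lies in $D$, and the other lies in $D$ or in $D^c$. The payoff $g$ is \emph{regular with respect to $D$} if it is $C^2$ on $(D^c)^\circ$ and has finite one-sided limits at each point of $D$.
\end{definition}

The boundary of a regular set consists of isolated points and is therefore a null set.

\begin{theorem}\label{veri}
Let $\tau^*=\tau^{D,\Psi}\in\mathcal S$ have rate $\psi$. Assume that $D$ is regular, that $g$ is regular with respect to $D$, that $J|_D$ is continuous, and that the following conditions hold.
\begin{enumerate}[(i)]
\item $(\A-r)g\le0$ on $(D^c)^\circ$.
\item $m=T$ on $(\spt\psi)^\circ$, the interior of the support of $\psi$.
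\item For each $x\in\partial D$ there is $\varepsilon>0$ such that the restrictions of $J$ to $(x-\varepsilon,x]$ and to $[x,x+\varepsilon)$ are $C^2$, and $J'(x+)\le J'(x-)$.
\item $g\le J$ and $m\le T$ on $D$.
\end{enumerate}
Then $\tau^*$ is an equilibrium. Moreover, for every $x\in I$ and every admissible deviation $\tau$ at $x$,
\begin{equation}\label{strong}
J_{\tau^*\diamond\tau(h)}(x)\le J(x)\qquad\text{for all sufficiently small }h>0.
\end{equation}
\end{theorem}

\begin{remark}
Without its last sentence, this is \cite[Theorem 3.5]{CKS}. The additional assertion \eqref{strong} says that the equilibrium is strong.
\end{remark}

\begin{proof}[Proof of the Verification Theorem \ref{veri}]
Since $J=g$ and $m=0$ on $D^c$, condition (iv) holds on all of $I$. In particular $\tau^*\in\mathcal S(T)$, and it suffices to prove \eqref{strong}. Let $\tau=\tau^{\tilde D,\tilde\Psi}$ be an admissible deviation at $x$, with $V$ and $h_0$ as in \eqref{adm}. If $x\notin\tilde D$, the perturbed time is $0$ and \eqref{strong} reads $g(x)\le J(x)$. So let $x\in\tilde D$, and shrink $V$ to an open neighborhood of $x$ contained in $\tilde D$.

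\medskip
$\boxed{\text{Step 1:}}$ \emph{$(\A-r)J\le\psi\,(J-g)$ a.e.\ on $I$.}

On compact subintervals of $D$ the functions $0\le g\le J$ are bounded, so Lemma \ref{ode} gives equality a.e.\ on $D$. On $(D^c)^\circ$ we have $J=g$, and the inequality is (i). The remaining set $\partial D$ is null.

\medskip
$\boxed{\text{Step 2:}}$ \emph{$\psi\,(J-g)\le\tilde\psi\,(J-g)$ a.e.\ on $V$.}

The rates have finitely many discontinuities. Suppose that the inequality fails at a point $y\in V$ where both are continuous. As $J\ge g$, this means that $J(y)>g(y)$ and $\psi(y)>\tilde\psi(y)$. The former implies $y\in D$. Hence there is $h\in(0,h_0)$ such that $B=[y-h,y+h]\subset D\cap\tilde D$ and $\psi>\tilde\psi\ge0$ on $B$. In particular $y\in(\spt\psi)^\circ$, so $m(y)=T$ by (ii). Under $\PR_y$ we have $\zeta>0$ and $e^{-\tilde\Psi_t}>e^{-\Psi_t}$ for $0<t\le\zeta$. Since $0\le m\le T$, formulas \eqref{dev} and \eqref{self} yield
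\[
\Ex_y[\tau^*\diamond\tau(h)]=\Dur_B^{\tilde\psi}m(y)>\Dur_B^{\psi}m(y)=m(y)=T.
\]
This contradicts \eqref{adm}.

\medskip
$\boxed{\text{Step 3:}}$ \emph{Conclusion.}

For all small $h>0$ the interval $B=[x-h,x+h]$ lies in $V$, and $J$ is continuous on $B$, has a Lipschitz continuous derivative on either side of $x$, and satisfies $J'(x+)\le J'(x-)$. Indeed, this is Lemma \ref{ode} if $x\in D$, the smoothness of $g$ if $x\in(D^c)^\circ$, and (iii) if $x\in\partial D$. By Steps 1 and 2, Lemma \ref{super} applies with $f=J$, $c=x$ and $\varphi=\tilde\psi$. Together with \eqref{dev} it gives
\[
J_{\tau^*\diamond\tau(h)}(x)=\Rew_B^{\tilde\psi}J(x)\le J(x).\qedhere
\]
\end{proof}

The proof uses less than was assumed.

\begin{corollary}\label{ext}
Let $\tau^*=\tau^{D,\Psi}\in\mathcal S$. Assume that $\partial D$ is a null set, that $g$ is $C^2$ on $(D^c)^\circ$ and that $J$ is locally bounded on $D$. Then the conclusions of Theorem \ref{veri} hold under (i), (iii), (iv) and
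\begin{enumerate}
\item[(ii$'$)] at each point of $(\spt\psi)^\circ$ we have $m=T$ or $J=g$.
\end{enumerate}
\end{corollary}

\begin{proof}
These are the only regularity properties used above, and Step 2 invokes (ii) only at a point where $J>g$.
\end{proof}

\begin{remark}
Condition (ii$'$) is strictly weaker than (ii). For example, take $T>0$, $r=0$, $g\equiv1$, $D=I$ and $\psi\equiv2/T$, so that $J=g$ and $m=T/2$.

It is also exactly the necessary condition found in \cite{CKS}. Let $T>0$, let $g$ be c\`adl\`ag, and suppose that the regularity assumptions of Theorem \ref{veri} hold, including the $C^2$ requirement in (iii). By \cite[Proposition 3.1]{CKS}, an equilibrium then satisfies (i), (ii$'$), (iii) and (iv). Corollary \ref{ext} is the converse, and it covers the case left aside in \cite[Remark 3.6]{CKS}, where $J=g$ somewhere in $(\spt\psi)^\circ$. In this class the four conditions therefore characterize equilibria, and every equilibrium is strong.
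\end{remark}

\appendix
\section{Appendix}

Besides the strong Markov property of $X$ and basic It\^o calculus, we used the following standard facts.

\begin{enumerate}[(F1)]
\item \emph{Exit times.} For $[a,b]\subset I$ and $y\in[a,b]$ we have $\Ex_y[\tau^{(a,b)}]<\infty$. This follows from Dynkin's formula for $v(z)=e^{\lambda z}$, because $\A v$ is bounded below by a positive constant on $[a,b]$ when $\lambda$ is large.

\item \emph{It\^o--Tanaka and occupation times formulas} \cite[Chapter VI, Theorem 1.5 and Corollary 1.6]{RY}. Let $L^z$ be the local time of $X$ at $z$, a continuous nondecreasing process. If $f\colon\R\to\R$ is a difference of two convex functions, with left derivative $f'_-$ and second derivative measure $f''(dz)$, and if $v\ge0$ is Borel, then
\begin{gather*}
f(X_t)=f(X_0)+\int_0^tf'_-(X_s)\,dX_s+\frac12\int_\R L_t^z\,f''(dz),\\
\int_\R v(z)L_t^z\,dz=\int_0^tv(X_s)\,\sigma^2(X_s)\,ds.
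\end{gather*}
Since $\sigma>0$, the second formula shows that $X$ almost surely spends no time in a given null set.

\item \emph{Linear initial value problems} \cite[Theorem 1.2.1]{Zettl}. Let $p,q,k$ be bounded Borel functions on $[a,b]$. For prescribed $u(a)$ and $u'(a)$ there is exactly one $u\in C^1([a,b])$ with absolutely continuous derivative such that $u''=pu'+qu+k$ a.e. Its second derivative is bounded, so $u'$ is Lipschitz continuous. By linearity and uniqueness, $u$ depends affinely on the initial data.
\end{enumerate}

\end{document}
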